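# Mixed memoryless channels: the exact second-order capacity, infinite alphabets, and the logarithmic term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yagi, Han and Nomura determined the ε-capacity of an arbitrary mixture of memoryless channels with finite alphabets. They gave a lower bound on the second-order capacity and proved it tight for "well-ordered" mixtures. We determine the second-order capacity of every finite-alphabet mixture, with no regularity assumption, and show that their bound is not tight in general. We extend the ε-capacity formula to the case where only one of the two alphabets is finite. For mixing measures with a smooth density, we determine the maximal code size up to a constant factor.

## 1. Setting and previous results

Logarithms are natural. The alphabets $\mathcal X,\mathcal Y$ are standard Borel spaces, $(\Theta,w)$ is a probability space, and $W_{\theta,x}$ is a distribution on $\mathcal Y$ depending measurably on $(\theta,x)$. The mixed channel is
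$$W^n(\cdot|\mathbf x)=\int W_\theta^n(\cdot|\mathbf x)\,dw(\theta),\qquad W^n_\theta(\cdot|\mathbf x)=\bigotimes_{i=1}^nW_{\theta,x_i}.$$
Neither terminal knows $\theta$. Codewords must satisfy $\sum_i c(x_i)\le n\Gamma$, where $c\ge0$ and some letter has cost at most $\Gamma$. Let $\mathcal P$ be the set of finitely supported input distributions with mean cost at most $\Gamma$.

Let $e_n(L)$ be the infimum of the average error probability over codes with $\lceil e^L\rceil$ codewords. It is nondecreasing in $L$. For $0\le\varepsilon<1$, the first- and second-order capacities of [1] can be written as
$$C_\varepsilon=\sup\{R:\limsup_n e_n(nR)\le\varepsilon\},\qquad D_\varepsilon(R)=\sup\{S:\limsup_n e_n(nR+\sqrt nS)\le\varepsilon\},$$
with $\sup\emptyset=-\infty$. Let $M^*(n,\varepsilon)$ be the largest size of a code with error at most $\varepsilon$. Put
$$I_\theta(P)=I(P,W_\theta),\qquad V_\theta(P)=\sum_xP(x)\operatorname{Var}_{W_{\theta,x}}\Big[\log\frac{dW_{\theta,x}}{dPW_\theta}\Big],\qquad F(P,R)=w\{\theta:I_\theta(P)<R\}.$$
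Let $\Psi_{\theta,P}$ be the distribution function of $N(0,V_\theta(P))$. If the variance is zero, this is a right-continuous step. Since $\mathcal Y$ is standard Borel, jointly measurable densities exist, so the functions of $\theta$ below are measurable.

For finite alphabets, Yagi, Han and Nomura [1, Theorems 1 and 2] proved
$$C_\varepsilon=\sup_{P\in\mathcal P}\sup\{R:F(P,R)\le\varepsilon\},\tag{1}$$
$$D_\varepsilon(R)\ge\overline D_\varepsilon(R):=\sup_{P\in\mathcal P}\sup\Big\{S:F(P,R)+\int_{\{I_\theta(P)=R\}}\Psi_{\theta,P}(S)\,dw\le\varepsilon\Big\}.\tag{2}$$
They proved equality in (2) for well-ordered families [1, Theorem 4]. In such a family, every capacity-achieving input of a component gives the same mutual information on components of equal capacity, and strictly more on components of larger capacity. They left open the general second-order converse and the extension to infinite alphabets.

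To my knowledge these remain the best results for general mixtures. The recent multiple-access paper of Han and Yagi [2] refers to [1] for the single-user case. The closest other results are as follows.

- Formula (1) for $\varepsilon=0$ is due to Ahlswede [3] and Han [4]. Yagi and Nomura [5] treat countable mixtures, allowing non-discrete outputs.
- Tomamichel and Tan [6] obtain second-order rates when both terminals know the state.
- Polyanskiy [7] found the dispersion of compound discrete channels (worst-case error) under regularity assumptions. The idea of perturbing the input distribution by $n^{-1/2}$, which we use, comes from that paper.
- Hayashi [8] gave universal codes, with second-order achievability, for exponential families on general output alphabets.
- For quasi-static Gaussian fading, Yang, Durisi, Koch and Polyanskiy [9] proved $\log M^*=nC_\varepsilon+O(\log n)$ under smoothness assumptions.

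## 2. New results

**Theorem A (first order).** If at least one of $\mathcal X,\mathcal Y$ is finite, then for every mixture and every $\varepsilon\in[0,1)$,
$$C_\varepsilon=\sup\Big\{R:\inf_{P\in\mathcal P}F(P,R)\le\varepsilon\Big\}.$$
If $\mathcal X$ is finite, the infimum is attained, so (1) holds for arbitrary $\mathcal Y$.

For the second-order result let $\mathcal X$ be finite. Let $\mathcal A(P)=\{t(P'-P):t\ge0,\ P'\in\mathcal P\}$ be the cone of feasible directions at $P$. For $v\in\mathcal A(P)$ put
$$g_\theta(P,v)=\sum_xv(x)D(W_{\theta,x}\|PW_\theta)\in(-\infty,+\infty],$$
where $0\cdot\infty=0$. A divergence here can be infinite only if $P(x)=0$, and then $v(x)\ge0$. With $\Psi_{\theta,P}(-\infty)=0$, define
$$G(R,S)=\inf_{P\in\mathcal P}\ \inf_{v\in\mathcal A(P)}\Big[F(P,R)+\int_{\{I_\theta(P)=R\}}\Psi_{\theta,P}\big(S-g_\theta(P,v)\big)\,dw\Big].\tag{3}$$

**Theorem B (second order).** Let $\mathcal X$ and $\mathcal Y$ be finite. For every mixture, all real $R,S$ and all $\delta>0$,
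$$G(R,S-\delta)\le\liminf_n e_n(nR+\sqrt nS)\le\limsup_n e_n(nR+\sqrt nS)\le G(R,S).\tag{4}$$
Consequently, for every $\varepsilon\in[0,1)$,
$$\boxed{D_\varepsilon(R)=\sup\{S:G(R,S)\le\varepsilon\}.}\tag{5}$$
For arbitrary $\mathcal Y$, the first inequality in (4) always holds. All of (4) and (5) hold provided that
$$\rho_n(\theta):=\max_{\mathbf x}D\big(W_\theta^n(\cdot|\mathbf x)\,\|\,W^n(\cdot|\mathbf x)\big)=o(\sqrt n)\quad\text{for $w$-a.e. }\theta.\tag{$*$}$$

Condition $(*)$ holds for finite $\mathcal Y$, for countable mixtures, and for regular finite-dimensional families with any mixing measure (Lemma 3).

The bound (2) uses only $v=0$. That choice is optimal when $P$ achieves capacity for every component in $\{I_\theta(P)=R\}$, since then $g_\theta\le0$ by the Kuhn–Tucker conditions. Section 6 shows that (2) can be strict for two binary channels, and that $\overline D_0=-\infty$ and $D_0=+\infty$ can occur together. It also shows that Theorem A can fail when both alphabets are infinite, and that $o(\sqrt n)$ in $(*)$ cannot be replaced by $O(\sqrt n)$.

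For a smooth mixing measure, the integral in (3) vanishes at positive rates and $D_\varepsilon(C_\varepsilon)=+\infty$. This reflects the definition of $D_\varepsilon$, which allows error $\varepsilon+o(1)$. The next theorem describes codes with error at most $\varepsilon$.

**Theorem C (logarithmic term).** Let $|\mathcal X|=a\ge2$ and $|\mathcal Y|=b\ge2$ be finite, and suppose $\mathcal P$ contains a distribution that is not a point mass. Let $\Theta$ be the polytope of all channel matrices. Suppose $w$ has a density $f$ that is $C^2$ up to the boundary, and that $\{f>0\}\cap\operatorname{int}\Theta$ is connected. Fix $0<\varepsilon<1$, and let $s$ be the smallest support size of a $P\in\mathcal P$ with $F(P,C_\varepsilon)\le\varepsilon$. Then
$$\boxed{\log M^*(n,\varepsilon)=nC_\varepsilon+\Big(1-\frac{(s-1)(b-1)}2\Big)\log n+O(1).}$$

The optimal input need not be unique or nondegenerate. For binary inputs the coefficient is $(3-b)/2$. A coefficient of the form "half the dimension minus one" also occurs in universal source coding [10].

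Throughout, $K$ denotes a finite constant that may change from line to line.

## 3. Preliminaries

Assume $\kappa=\min(|\mathcal X|,|\mathcal Y|)<\infty$. For an $n$-type $P$, let
$$Z_{n,\theta}(P)=\sum_{i=1}^n\log\frac{dW_{\theta,x_i}}{dPW_\theta}(Y_i),$$
where $\mathbf x$ has type $P$ and $\mathbf Y\sim W_\theta^n(\cdot|\mathbf x)$. Its mean is $nI_\theta(P)$ and its variance is $nV_\theta(P)$.

The first lemma is the usual Hayashi–Nagaoka converse, applied componentwise as in [1, Lemma 7].

**Lemma 1.** With the infimum taken over $n$-types in $\mathcal P$,
$$e_n(L)\ge\inf_P\int\Pr\{Z_{n,\theta}(P)\le L-(\kappa+1)\log(n+1)\}\,dw-\frac1{n+1}.$$

*Proof.* There is a measure $Q_\theta$ of mass at most $(n+1)^\kappa$ such that $(PW_\theta)^{\otimes n}\le Q_\theta$ for all $n$-types $P$. If $\kappa=|\mathcal X|$, sum these measures over $P$. If $\kappa=|\mathcal Y|$, sum $q^{\otimes n}$ over output types $q$, and use that the type of $\mathbf y$ maximizes its i.i.d. likelihood.

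A codeword $\mathbf x_m$ of type $P_m$ with decoding set $B_m$ satisfies
$$W_\theta^n(B_m|\mathbf x_m)\le\Pr\{Z_{n,\theta}(P_m)>\gamma\}+e^\gamma Q_\theta(B_m).$$
Take $\gamma=L-(\kappa+1)\log(n+1)$, average over $m$, and then integrate over $\theta$. ∎

**Lemma 2.** (i) $V_\theta(P)$ is bounded by a constant depending only on $\kappa$.

(ii) Let $\mathcal X$ be finite, fix $\theta$, and let $P_n\to P$. Then $I_\theta(P_n)\to I_\theta(P)$ and $V_\theta(P_n)\to V_\theta(P)$. If $P(x)>0$, then $D(W_{\theta,x}\|P_nW_\theta)\to D(W_{\theta,x}\|PW_\theta)$. If each $P_n$ is an $n$-type, then
$$\xi_{n,\theta}:=\frac{Z_{n,\theta}(P_n)-nI_\theta(P_n)}{\sqrt n}\ \Rightarrow\ N(0,V_\theta(P)).$$
The same holds along subsequences.

*Proof.* Drop $\theta$. Let $\imath=\log(dW_X/dPW)(Y)$, where $(X,Y)\sim P\times W$. Then $\mathbb Ee^{-\imath}\le1$. Also $\mathbb Ee^{\imath}\le|\mathcal X|$, because $P(x)\,dW_x/dPW\le1$. For finite $\mathcal Y$ we have $\mathbb Ee^\imath\le|\mathcal Y|$, because $W(y|x)^2\le W(y|x)$. Hence
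$$\mathbb Ee^{|\imath|}\le\kappa+1,\tag{6}$$
which proves (i).

Let $\imath_n$ correspond to $P_n$. If $P(x)>0$, then $\imath_n(x,\cdot)\to\imath(x,\cdot)$ almost surely under $W_x$. The conditional moments converge, by the uniform integrability given by (6).

Letters with $P(x)=0$ have $P_n$-mass tending to zero. By (6) and Cauchy–Schwarz, their contribution to the first two moments tends to zero.

Finally, (6) bounds the sum of the third absolute central moments of the summands of $Z_n$ by $Kn$. Apply Lyapunov's theorem if $V(P)>0$, and Chebyshev's inequality otherwise. ∎

The standard inequality $I(P',W)\le\sum_xP'(x)D(W_x\|Q)$, with $Q=PW$, gives
$$I_\theta(P')-I_\theta(P)\le g_\theta(P,P'-P).\tag{7}$$

To *round* $P\in\mathcal P$ to an $n$-type, round down every $nP(x)$ and give the remainder to a cheapest letter in the support of $P$. This preserves the cost constraint, does not enlarge the support, and moves $P$ by $O(1/n)$.

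**Lemma 3.** Let $\mathcal X$ be finite. Then $\rho_n(\theta)=O(\log n)$ for almost every $\theta$ in each of the following cases:

- (a) $\mathcal Y$ is finite;
- (b) the mixture is countable;
- (c) $\Theta\subset\mathbb R^k$, and locally $\max_xD(W_{\theta,x}\|W_{\theta',x})\le K|\theta-\theta'|^\alpha$ for some $\alpha>0$.

*Proof.* In each case $\Theta$ is a countable union of pieces with the following property. For each $n$, the piece can be partitioned into $m_n$ measurable cells, with $m_n$ polynomially bounded, so that $\max_xD(W_{\theta,x}\|W_{\theta',x})\le1/n$ within each cell.

This is clear in cases (b) and (c). In case (a), let a piece consist of the matrices with a given zero pattern and all nonzero entries at least $1/j$. On such a piece $D(W_x\|W'_x)\le j\|W_x-W'_x\|_2^2$, so a grid suffices.

If $\theta$ lies in a cell $B$, restrict the mixture to $B$ and use convexity of divergence. This is Barron's resolvability argument, and it gives $\rho_n(\theta)\le1+\log(1/w(B))$. The cells with $w(B)<1/(n^2m_n)$ have total mass at most $n^{-2}$. Apply Borel–Cantelli on each piece. ∎

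## 4. Proof of Theorem B

By Lemma 3, it suffices to prove the lower bound in (4) for arbitrary $\mathcal Y$ and the upper bound under $(*)$. Formula (5) then follows directly.

### Converse

Choose types $P_n$ within $1/n$ of the infimum in Lemma 1, with $L=nR+\sqrt nS$. Pass to a subsequence on which $e_n(L)$ tends to its lower limit and $P_n\to P\in\mathcal P$. Then
$$e_n(L)\ge\int p_n\,dw-o(1),\qquad p_n(\theta)=\Pr\{Z_{n,\theta}(P_n)\le nR+\sqrt n(S-\delta/2)\}.$$
Put $v_n=\sqrt n(P_n-P)\in\mathcal A(P)$. This sequence may be unbounded, which is the obstacle noted in [1]. We use an estimate that is uniform in $v_n$.

If $I_\theta(P)<R$, then $p_n(\theta)\to1$ by Lemma 2. If $I_\theta(P)=R$, then (7) gives
$$p_n(\theta)\ge\Pr\{\xi_{n,\theta}\le S-\delta/2-g_\theta(P,v_n)\}.$$
Weak convergence implies convergence in the Lévy metric. So for each fixed $\theta$, including those with zero variance,
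$$\sup_{z\in[-\infty,\infty)}\big[\Psi_{\theta,P}(z-\delta/2)-\Pr\{\xi_{n,\theta}\le z\}\big]^+\to0.$$
Therefore $[\Psi_{\theta,P}(S-\delta-g_\theta(P,v_n))-p_n(\theta)]^+\to0$ pointwise on $\{I_\theta(P)=R\}$. By bounded convergence,
$$e_n(L)\ge F(P,R)+\int_{\{I_\theta(P)=R\}}\Psi_{\theta,P}(S-\delta-g_\theta(P,v_n))\,dw-o(1)\ge G(R,S-\delta)-o(1).$$

### Achievability

Fix $P\in\mathcal P$ and $v\in\mathcal A(P)$. For large $n$ we have $P+v/\sqrt n\in\mathcal P$. Round it to a type $P_n$. Then $\sqrt n(P_n-P)\to v$, and for large $n$ the support of $P_n$ is $A=\operatorname{supp}P\cup\{v>0\}$.

Exchanging the two distributions in (7) gives
$$I_\theta(P_n)-I_\theta(P)\ge\sum_{x\in A}(P_n-P)(x)D(W_{\theta,x}\|P_nW_\theta).$$
Use Lemma 2 for $x\in\operatorname{supp}P$, and lower semicontinuity of divergence for the other $x\in A$. This yields
$$\liminf_n\sqrt n\,\big(I_\theta(P_n)-I_\theta(P)\big)\ge g_\theta(P,v),\tag{8}$$
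also when the right side is infinite.

Let $\mathbf X$ be uniform on the type class of $P_n$, and let $\iota$ be the information density of $\mathbf X$ and the output of the mixed channel. Shannon's random coding bound gives
$$e_n(L)\le\int\Pr{}_\theta\{\iota\le L+\log n\}\,dw+1/n.\tag{9}$$

Fix $\theta$ satisfying $(*)$, and take $n$ large enough that $\rho_n(\theta)<\infty$. Write $p$ and $p_\theta$ for densities under the mixture and under the component. Write $q_\theta$ for the density of $(P_nW_\theta)^{\otimes n}$. Almost surely under $\Pr_\theta$,
$$\iota=\log\frac{p_\theta(\mathbf Y|\mathbf X)}{q_\theta(\mathbf Y)}+\log\frac{p(\mathbf Y|\mathbf X)}{p_\theta(\mathbf Y|\mathbf X)}+\log\frac{q_\theta(\mathbf Y)}{p_\theta(\mathbf Y)}+\log\frac{p_\theta(\mathbf Y)}{p(\mathbf Y)}.$$

- The first term has the law of $Z_{n,\theta}(P_n)$.
- The second has absolute mean at most $\rho_n(\theta)+2=o(\sqrt n)$.
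- The third is at least $-|\mathcal X|\log(n+1)$, because the type class has $P_n^{\otimes n}$-probability at least $(n+1)^{-|\mathcal X|}$.
- The fourth is at least $-\log n$ with probability at least $1-1/n$.

Take $L=nR+\sqrt nS$. By Lemma 2, the integrand in (9) tends to zero if $I_\theta(P)>R$. If $I_\theta(P)=R$, its upper limit is at most $\Psi_{\theta,P}(S-g_\theta(P,v))$, by Lemma 2, (8) and right-continuity of $\Psi_{\theta,P}$. For the remaining $\theta$, bound it by one.

By Fatou's lemma, $\limsup_n e_n(L)$ is at most the bracket in (3). Take the infimum over $P$ and $v$. ∎

## 5. Proof of Theorem A

Write $F_*(R)=\inf_{P\in\mathcal P}F(P,R)$. Lemma 1, Lemma 2(i) and Chebyshev's inequality give $\liminf_n e_n(nR)\ge F_*(R-\delta)$ for every $\delta>0$. This proves the converse.

For achievability, suppose $F_*(R)\le\varepsilon$, and let $R'<R$ and $\eta>0$. Choose $P$ with $F(P,R)\le\varepsilon+\eta$, and restrict the input to its finite support.

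Take refining finite partitions that generate the σ-field of $\mathcal Y$. Let $I_\theta^{(j)}(P)$ be the mutual information when the output is quantized by the $j$th partition. It is standard that $I_\theta^{(j)}(P)\uparrow I_\theta(P)$ for every $\theta$.

Codes for the quantized mixture are codes for the original one. The upper bound in (4), with $v=0$, therefore gives
$$\limsup_ne_n(nR')\le w\{I^{(j)}_\theta(P)\le R'\}$$
for every $j$. The right side decreases to $w\{I_\theta(P)\le R'\}\le\varepsilon+\eta$. Let $\eta\downarrow0$ and $R'\uparrow R$.

If $\mathcal X$ is finite, $F(\cdot,R)$ is lower semicontinuous by Lemma 2 and Fatou's lemma. It therefore attains its infimum on the compact set $\mathcal P$. ∎

## 6. Strictness and sharpness

None of these examples has a cost constraint. Let $\Phi$ be the standard normal distribution function.

**Example 1: the bound (2) is not tight.** Mix the channels
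$$W_1=\begin{pmatrix}1&0\\ \frac12&\frac12\end{pmatrix},\qquad W_2=\begin{pmatrix}\frac12&\frac12\\1&0\end{pmatrix}$$
with weights $p$ and $1-p$, where $0<\varepsilon<p<\frac12$.

At the uniform input, both have mutual information $R_0=\frac34\log\frac43$ and variance $\sigma^2=(\log3)^2/8$. For $v=(t,-t)$ we get $g_1=-g_2=\frac t2\log\frac43$. By (7), every nonuniform $P$ has $F(P,R_0)\ge p$. Hence $C_\varepsilon=R_0$ and $\overline D_\varepsilon(R_0)=\sigma\Phi^{-1}(\varepsilon)$.

Let $\beta=\log\frac{1-p}p$. For $z<0$, differentiation shows that $p\Phi(z-u)+(1-p)\Phi(z+u)$ has the unique minimizer $u=\beta/(2z)\ne0$. Its minimum is
$$h(z)=p\,\Phi\Big(z-\frac\beta{2z}\Big)+(1-p)\,\Phi\Big(z+\frac\beta{2z}\Big)<\Phi(z).$$
On $(-\infty,0)$ the function $h$ increases continuously and strictly from $0$ to $p$. Theorem B gives
$$D_\varepsilon(C_\varepsilon)=\sigma h^{-1}(\varepsilon)>\sigma\Phi^{-1}(\varepsilon)=\overline D_\varepsilon(C_\varepsilon).$$

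**Example 2: the gap can be infinite.** Give $W_1$ weight $\frac12$. Spread the remaining weight over the channels with rows $(1-\tau,\tau)$ and $(1,0)$, with $\tau$ uniform on $(\frac12,1)$.

At the uniform input, all these channels have mutual information greater than $R_0$. Every nonuniform $P$ has $F(P,R_0)>0$, by Example 1 and continuity at $\tau=\frac12$. Thus $C_0=R_0$ and $\overline D_0(C_0)=-\infty$. However,
$$G(R_0,S)\le\inf_u\tfrac12\Phi((S-u)/\sigma)=0$$
for every $S$. So $D_0(C_0)=+\infty$.

**Example 3: $O(\sqrt n)$ does not suffice in $(*)$.** Let $\theta=(\theta_j)_{j\ge1}$ be independent fair bits. On input $x\in\{0,1\}$, the channel outputs $(J,x\oplus\theta_J)$. The index $J$ is drawn afresh at each use, with $\Pr\{J=j\}=6/(\pi j)^2$. Every component is noiseless, so (5) would give $D_\varepsilon(\log2)=0$.

Let $\nu_n$ be the number of distinct indices in $n$ uses. Then $\mathbb E\nu_n\asymp\sum_j\min(1,n/j^2)\asymp\sqrt n$. Also $\operatorname{Var}\nu_n\le\mathbb E\nu_n$, because the occupancy indicators are negatively correlated.

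Given the indices, the output bits of the mixed channel are uniform on the coset of $\mathbf x$ modulo a subspace of dimension $\nu_n$. Hence $\rho_n=(\log2)\,\mathbb E\nu_n=O(\sqrt n)$. Moreover, a code of size $M$ succeeds with probability at most $\mathbb E\min(1,2^{n-\nu_n}/M)$. It follows that $D_\varepsilon(\log2)<0$.

**Example 4: Theorem A fails for two infinite alphabets.** Take a single channel with inputs $(k,j)$, where $k\ge1$ and $1\le j\le2^k$. It reproduces the input with probability $1/k$ and erases it otherwise.

Let $Q(\text{erasure})=\frac12$ and $Q(k,j)=2^{-2k-1}$. Then $I(P,W)\le\sup_xD(W_x\|Q)\le3\log2$ for every $P$. Yet repeating one letter with $k=4n$ achieves rate $4\log2$ with error at most $e^{-1/4}$.

## 7. Proof of Theorem C

Write $C=C_\varepsilon$ and $d=(s-1)(b-1)$. Let $\lambda$ be the uniform probability measure on $\Theta$, and normalize $f$ so that $dw=f\,d\lambda$.

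If $P$ is not a point mass, then $I(P,U)>0$ for almost every channel $U$. Hence $C>0$. Constants below may depend on $f$, $\varepsilon$, the alphabets and the cost constraint. They do not depend on $n$, on $P$, or on the level $r\ge C/2$.

### 7.1 Regularity of the outage probability

Put $\ell(U)=1+\log(1/\min_{x,y}U(y|x))$. For $u\in(0,1]$ and $u'\in[0,1]$, the chord of $t\log t$ from $u$ to $u'$ has slope in $[\log u,1]$. Applying this to each entropy term gives
$$|I(P',U')-I(P,U)|\le K\ell(U)\Big(\|P'-P\|_1+\sum_xP(x)\|U'_x-U_x\|_1\Big).\tag{10}$$

**Lemma 4.** For every $P$, every $r\ge C/2$ and every $h>0$,
$$\lambda\{U:|I(P,U)-r|\le h\ell(U)\}\le Kh.$$

*Proof.* Let $k=a(b-1)$ be the dimension of $\Theta$. Fix $x,y$ and $\delta>0$. The set $B=\{U:U(y|x)\le\delta\}$ is convex and has measure at most $b\delta$. It contains a channel $U^\circ$ with identical rows. The function $I(P,\cdot)$ is convex and vanishes at $U^\circ$.

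Suppose $h<r$. A homothety with centre $U^\circ$ and any positive ratio below $(r-h)/(r+h)$ maps $B\cap\{I\le r+h\}$ into $B\cap\{I<r-h\}$. Therefore
$$\lambda(B\cap\{|I-r|\le h\})\le\Big[1-\Big(\frac{r-h}{r+h}\Big)^k\Big]\lambda(B)\le\frac{2kh}r\,b\delta.$$
The final bound is trivial for $h\ge r$.

On $\{j\le\ell<j+1\}$, some entry of $U$ is at most $e^{1-j}$. Summing over entries and over $j\ge1$ gives the bound $K\sum_j(j+1)he^{-j}\le Kh$. ∎

By (10) and Lemma 4, $F$ is Lipschitz in $(P,r)$ for $r\ge C/2$. Theorem A then gives $\min_{P\in\mathcal P}F(P,C)=\varepsilon$. So
$$\Pi=\{P\in\mathcal P:F(P,C)=\varepsilon\}$$
is nonempty and compact. It contains no point mass, so $s\ge2$.

**Lemma 5.** There are $\alpha>0$ and an open neighbourhood $\mathcal O$ of $\Pi$ with the following properties. Every $P\in\mathcal O$ has at least $s$ entries that are at least $\alpha$. For $P\in\mathcal O$ and $0\le h\le\alpha$,
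$$F(P,C+h)\ge F(P,C)+\alpha h,\qquad F(P,C-h)\le F(P,C)-\alpha h.$$

*Proof.* By compactness it suffices to work near one $P^*\in\Pi$. The claim about entries is then clear.

Since $0<F(P^*,C)<1$, connectedness gives an interior channel $U^*$ with $f(U^*)>0$ and $I(P^*,U^*)=C$. The function $I$ is smooth near $(P^*,U^*)$. Let $U^\circ$ have identical rows. By convexity, the derivative of $I(P^*,\cdot)$ at $U^*$ in the direction $U^*-U^\circ$ is at least $C$.

Take a short, sufficiently thin cylinder around $U^*$ with its axis in this direction. For all $P$ near $P^*$:

- $f$ is bounded below by a positive constant on the cylinder;
- the axial derivative of $I(P,\cdot)$ lies between two positive constants;
- $I(P,\cdot)$ is below $C$ on one end and above $C$ on the other, by a fixed margin.

Integration along the axial lines gives both inequalities. ∎

### 7.2 The empirical mutual information

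Fix a word $\mathbf x$ of type $P$, and write $n_x=nP(x)$. Let $N=(N_{xy})$ be the table of joint counts of $(\mathbf x,\mathbf y)$, and let $m_y=\sum_xN_{xy}$. Put
$$T(N)=\sum_{x,y}N_{xy}\log\frac{nN_{xy}}{n_xm_y}.$$
Thus $T/n$ is the empirical mutual information. Write $\Pr_w$ for probability under the mixed channel with input $\mathbf x$.

Under the uniform prior $\lambda$, the rows $N_x$ are independent. Each is uniform on the compositions of $n_x$ into $b$ nonnegative parts. The posterior rows of the channel are independent with laws Dirichlet$(N_x+\mathbf 1)$.

**A coupling.** A uniform composition $(k_1,\dots,k_b)$ of $m$ can be coupled to a uniform point $u$ of the simplex so that $|k_y-mu_y|\le b^2$ for all $y$.

This is trivial if $m=0$ or $b=1$. Otherwise, for $0\le j\le m$,
$$\Pr\{mu_1\ge j\}\le\Pr\{k_1\ge j\}=\prod_{i=1}^{b-1}\frac{m-j+i}{m+i}\le\Pr\{mu_1\ge j-b\}.$$
So the monotone coupling has $|k_1-mu_1|\le b$. Given $(k_1,u_1)$, couple the remaining composition of $m-k_1$ to $(u_2,\dots,u_b)/(1-u_1)$ by induction. The resulting error is at most $(b-1)^2+b\le b^2$.

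Now construct triples $(U_x,N_x,\widetilde U_x)$, independently over $x$. Couple $U_x$ and $N_x$ as above. Given both, draw $\widetilde U_x$ from Dirichlet$(N_x+\mathbf 1)$. Then $U$ and $\widetilde U$ both have law $\lambda$, and
$$|N_{xy}-n_xU(y|x)|\le b^2,\qquad |T(N)-nI(P,U)|\le K\ell(U).\tag{11}$$
The second bound follows from (10). By Bayes' rule, every function $\varphi$ satisfies
$$\mathbb E_w\varphi(N)=\mathbb E[f(\widetilde U)\varphi(N)].\tag{12}$$

**Lemma 6.** Uniformly over all $n$-types $P$ and all $r\ge C/2$,
$$|\Pr{}_w\{T(N)<nr\}-F(P,r)|\le K/n.$$

*Proof.* Let $\chi(U)=\mathbf 1\{I(P,U)<r\}$. By (11), (12) and Lemma 4,
$$\Pr{}_w\{T<nr\}-F(P,r)=\mathbb E\big[(f(\widetilde U)-f(U))\chi(U)\big]+O(1/n).$$
We exchange one row at a time, as in Lindeberg's method. The expectation equals $\sum_x\mathbb E[\Delta_x\chi(U)]$, where
$$\Delta_x=\mathbb E\big[f(\widetilde U_1,\dots,\widetilde U_x,U_{x+1},\dots,U_a)-f(\widetilde U_1,\dots,\widetilde U_{x-1},U_x,\dots,U_a)\,\big|\,N,U\big].$$

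Given $(N,U)$, the entry $\widetilde U(y|x)$ has mean $(N_{xy}+1)/(n_x+b)$ and variance at most $1/(n_x+1)$. By (11), this mean is within $K/(n_x+1)$ of $U(y|x)$. The rows of $\widetilde U$ are conditionally independent. Taylor's formula in row $x$ therefore gives
$$|\Delta_x|\le K/(n_x+1).$$

Moreover, $\Delta_x$ has mean zero given the rows of $U$ other than $x$. This is because $U_x$ and $\widetilde U_x$ have the same law and are independent of the other triples.

Let $U^{(x)}$ be $U$ with row $x$ replaced by a fixed distribution. Then $\mathbb E[\Delta_x\chi(U^{(x)})]=0$. By (10) and Lemma 4, $\Pr\{\chi(U)\ne\chi(U^{(x)})\}\le KP(x)$. Hence
$$|\mathbb E[\Delta_x\chi(U)]|\le\frac{KP(x)}{n_x+1}\le\frac Kn.\qquad∎$$

### 7.3 Converse

Let $Q(\mathbf y)=(b-1)!\prod_ym_y!/(n+b-1)!$, the uniform mixture of i.i.d. output laws. Since $f$ is bounded,
$$W^n(\mathbf y|\mathbf x)\le K\prod_x\frac{\prod_yN_{xy}!}{(n_x+b-1)!}.$$
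Use Stirling's formula in the form $\log m!=m\log m-m+\frac12\log(m+1)+O(1)$, valid for all $m\ge0$. It gives
$$\log\frac{W^n(\mathbf y|\mathbf x)}{Q(\mathbf y)}\le T(N)-\Lambda_n(P)+\frac12\sum_y\log\Big[\frac{n+1}{m_y+1}\prod_x\frac{N_{xy}+1}{n_x+1}\Big]+K,$$
where
$$\Lambda_n(P)=\frac{b-1}2\Big(\sum_x\log(n_x+1)-\log(n+1)\Big)\ge0.$$
Each product over $x$ is at most its smallest factor, hence at most $(m_y+a)/(n+a)$. So each square bracket is at most $a$, and
$$\log(W^n/Q)\le T-\Lambda_n(P)+K.\tag{13}$$

Suppose a code has $\log M\ge nC+(1-d/2)\log n+B$, where $B$ is a large constant. Apply the argument of Lemma 1 to $W^n$ and $Q$, with threshold $\log M-\log n$. Together with (13), it shows that the error is at least
$$\min_P\Pr{}_w\Big\{T<nC-\frac d2\log n+\Lambda_n(P)+B-K\Big\}-\frac1n,\tag{14}$$
where the minimum is over $n$-types in $\mathcal P$. We bound the expression being minimized in two cases, for large $n$.

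If $P\in\mathcal O$, then $\Lambda_n(P)\ge\frac d2\log n-K$. Lemmas 5 and 6 give the lower bound $\varepsilon+(\alpha(B-K)-K)/n$.

On the compact set $\mathcal P\setminus\mathcal O$ we have $F(P,C)\ge\varepsilon+\eta$ for some $\eta>0$. There, $\Lambda_n\ge0$, Lemma 6 and the Lipschitz property give the lower bound $\varepsilon+\eta-O(n^{-1}\log n)$.

So (14) exceeds $\varepsilon$ for a sufficiently large fixed $B$ and all large $n$. This proves the upper bound on $\log M^*$.

### 7.4 Achievability

Choose $P^*\in\Pi$ with support size $s$, and round it to a type $P_n$. From now on, tables have only the $s$ rows in this support. For large $n$, each of these rows has $n_x\ge\alpha n$.

Draw the codewords independently and uniformly from the type class of $P_n$. The decoder maximizes a penalized empirical mutual information,
$$T'(N)=T(N)-\Big(\frac{sb}2+1\Big)J(N),\qquad J(N)=\Big\lceil\log\frac{n+1}{\min_{x,y}N_{xy}+1}\Big\rceil.$$
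The penalty controls tables with small entries.

**Lemma 7.** Let $\overline{\mathbf X}$ be uniform on the type class. For every $\mathbf y$ and every $t\ge nC/2$, the table $\overline N$ of $(\overline{\mathbf X},\mathbf y)$ satisfies
$$\Pr\{T'(\overline N)\ge t\}\le Kn^{d/2-1}e^{-t}.$$

*Proof.* The margins of $\overline N$ are fixed. Tables with these margins are parametrized by the $d$ entries outside the first row and column. By Stirling's formula and the identity $s+b-1-sb=-d$,
$$\Pr\{\overline N=N\}=\frac{\prod_xn_x!\prod_ym_y!}{n!\prod_{x,y}N_{xy}!}\le Kn^{-d/2}e^{-T(N)+sbJ(N)/2}=Kn^{-d/2}e^{-T'(N)-J(N)}.\tag{15}$$

There are at most $(n+1)^d$ tables, and those with a zero entry have $e^{-J}\le1/(n+1)$. Their total contribution is therefore at most $Kn^{d/2-1}e^{-t}$.

We claim that, for $u\ge nC/2$, at most $Kn^{d-1}$ tables with positive entries have $T\in[u,u+1]$.

On real tables with the given margins, $T$ is convex and vanishes at $N^\circ=(n_xm_y/n)$. In the $d$ free coordinates, any table being counted satisfies
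$$nC/2\le T(N)\le\langle\nabla T(N),N-N^\circ\rangle\le n\sum_{i=1}^d|\partial_iT(N)|.$$
So $\pm\partial_iT(N)\ge C/(2d)$ for some coordinate $i$ and some sign. Fix that coordinate and sign. By convexity, each line parallel to axis $i$ contains at most $1+2d/C$ such lattice points with $T\in[u,u+1]$. There are at most $(n+1)^{d-1}$ lines, which proves the claim.

Group the positive tables by $J=j$ and $T'\in[t+m,t+m+1)$, for integers $j,m\ge0$. In each group, $T$ lies in a unit interval above $nC/2$. By the claim and (15), their total probability is at most
$$Kn^{-d/2}n^{d-1}\sum_{j,m\ge0}e^{-t-m-j}\le Kn^{d/2-1}e^{-t}.\qquad∎$$

Let $r=C-B/n$ and $M=\lfloor n^{1-d/2}e^{nr}\rfloor$, with $n$ large enough that $r\ge C/2$. Condition on the transmitted word and the output, whose table is $N$. Apply the union bound over the other codewords, as in the random coding union bound of [11]. By Lemma 7, the mean error is at most
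$$\Pr{}_w\{T<nr\}+\mathbb E_w\Big[\mathbf 1\{T\ge nr\}\min\big(1,Ke^{nr-T'}\big)\Big].\tag{16}$$
We take $K\ge1$ here, so the minimum equals one when $T'<nC/2$.

Use (12) to move the second term to the coupled space, at the cost of a factor $\max f$. By (11), $N_{xy}+1\ge n_xU(y|x)/b^2$, so $J(N)\le K\ell(U)$.

Let $E$ be an independent exponential variable with mean one, so that $\min(1,e^{-z})=\Pr\{E\ge z\}$. The second term of (16) is then at most
$$K\Pr\{nr\le T\le nr+K\ell(U)+E\}\le K\Pr\Big\{|I(P_n,U)-r|\le\frac{K+E}n\,\ell(U)\Big\}\le\frac Kn.$$
The first inequality uses (11). The second uses Lemma 4, conditionally on $E$.

By Lemma 6, the Lipschitz property of $F$, and Lemma 5, the bound (16) is at most
$$F(P_n,r)+\frac Kn\le F\Big(P^*,C-\frac Bn\Big)+\frac Kn\le\varepsilon-\frac{\alpha B-K}n.$$
The constant $K$ does not depend on $B$. For a sufficiently large fixed $B$, some code of size $M$ therefore has error at most $\varepsilon$. This completes the proof of Theorem C. ∎
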